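\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\PR}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Kubilius model for shifted primes]
{A short proof of the Kubilius model estimate for shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ford's bound for the total variation distance
between the small prime factors of a random shifted prime $p+a$ and their
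independent model. The distance itself satisfies an inequality of Buchstab
type, and the bound follows by iterating this inequality with Brun's stopping
rule. Neither the fundamental lemma of the sieve nor any estimate for smooth
numbers is needed.
\end{abstract}


\maketitle

\section{Introduction}

The powers to which the small primes divide a random shifted prime $p+a$ are
nearly independent. Ford \cite{Ford} made this precise with a bound in total
variation distance, which is the basis of his Poisson approximation and
transference results for shifted primes. The purpose of this note is to prove
that bound, in its full range and with the same exponent, by a short direct
argument. Besides the hypothesis on primes in progressions which appears in
the statement, we use only the estimates of Chebyshev and Mertens.

Throughout, $p$ and $q$ are primes, and $Q$ (with or without a subscript) is a
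prime power $q^v$ with $v\ge 1$. We write $(m,n)$ for the greatest common
divisor, $\omega(n)$ for the number of distinct prime factors of $n$, and
$P^+(n)$ for the largest of them, with $P^+(1)=0$. For random variables $X,Y$
with values in a countable set,
\[
d_{TV}(X,Y):=\sup_{E}\big|\PR(X\in E)-\PR(Y\in E)\big|
=\frac12\sum_{t}\big|\PR(X=t)-\PR(Y=t)\big|.
\]

\subsection{The model for integers}

Kubilius \cite{Kub} compared the exponents of the primes $q\le y$ in a random
integer $n\le x$ with independent geometric random variables. He bounded the
distance between the two vectors by $O(e^{-cu})$, where $c>0$ is a constant and
\[
u=\frac{\log x}{\log y}.
\]
Tenenbaum \cite{Ten} obtained the bound $O_\eps(u^{-u}+x^{-1+\eps})$. The
earlier history may be found in \cite[Chapter 3]{Ell}, together with versions
for other sequences. One of these, going back to Barban, concerns shifted
primes; it ignores multiplicities and has a much smaller exponent than the
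theorem below.

\subsection{The model for shifted primes}

Let $a$ be a nonzero integer, and choose $p$ uniformly from the primes in
$(|a|+1,x]$. Let $u_q$ be the exponent of $q$ in $p+a$, and put
$\bU_{x,y}=(u_q:q\le y)$. The model is the vector $\bW_y=(W_q:q\le y)$ of
independent, nonnegative integer random variables with $W_q=0$ when $q\mid a$,
and
\begin{equation}\label{Wq}
\PR(W_q\ge v)=\frac{1}{\phi(q^v)}\qquad (q\nmid a,\ v=0,1,2,\ldots).
\end{equation}
The quality of the approximation is governed by the following hypothesis from
\cite{Ford}, in which $\pi(x;m,b)$ counts the primes $p\le x$ with
$p\equiv b\pmod m$.

\medskip
\noindent\textbf{Hypothesis $Z(\gamma)$.}
To each $\eps>0$ there corresponds a $\delta>0$ such that
\[
\ssum{m\le x^{\gamma-\eps}\\ P^+(m)\le x^\delta\\ (m,a)=1}
\bigg|\pi(x;m,-a)-\frac{\pi(x)}{\phi(m)}\bigg|
\ll_{B,\eps,a}\frac{x}{(\log x)^B}
\]
for all $B\ge 1$ and all integers $a\ne 0$.
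\medskip

The Bombieri--Vinogradov theorem gives $Z(\frac12)$, and the
Elliott--Halberstam conjecture would give $Z(1)$; see \cite[\S 1.2]{Ford} for
intermediate results. The hypothesis forces $\gamma\le 1$.\footnote{Otherwise
take $a=1$, $0<\eps<\gamma-1$ and an integer $n>1/\delta$. For large $x$ there
are $\gg x/(\log x)^n$ products $m$ of $n$ primes from $(2x^{1/n},4x^{1/n}]$.
Each has $\pi(x;m,-1)=0$ and so contributes $\gg 1/\log x$ to the sum, which
contradicts the case $B=n+2$.}

\begin{thm}[{Ford \cite[Theorem 1]{Ford}}]\label{thm:main}
Suppose that $Z(\gamma)$ holds, and let $a\ne 0$, $A>0$ and
$0<\alpha<\gamma$. Uniformly for $2\le y\le x$,
\[
d_{TV}(\bW_y,\bU_{x,y})\ll_{a,A,\alpha}
e^{-\alpha u\log u}+\frac{1}{(\log x)^A},\qquad u=\frac{\log x}{\log y}.
\]
\end{thm}

Ford's proof estimates, for each $m$ with $P^+(m)\le y$, the probability that
$m$ is the $y$-smooth part of $p+a$. The integers $m$ fall into five classes,
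which are treated with the fundamental lemma of the sieve, an upper bound
sieve, and bounds for the number of smooth integers and of smooth shifted
primes.

Gorodetsky \cite{Gor} recently simplified this argument and extended it to
general sequences with a positive level of distribution. By using a one-sided
formula for $d_{TV}$, he avoids counting smooth shifted primes. Two substantial
steps remain in his proof. First, a sharp form of the fundamental lemma, with
relative error $e^{-(1+o(1))s\log s}$ at sieve level $y^s$, is quoted and
applied for each $m$. Second, the resulting errors and the tail of the model
are summed over smooth $m$, for which he uses Rankin's method.

\subsection{A sieve for the total variation distance}

We dispense with both of these steps by sieving the distance itself, so that
the probability of an individual $m$ is never estimated. This leads to the
following inequality.

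\begin{thm}\label{thm:sieve}
Let $y\ge 2$ and $L=\lcm\{Q:Q\le y\}$. Let $M$ and $N$ be random positive
integers with $\PR(d\mid M)\le 1/\phi(d)$ for all $d\mid L$. Then, for every
integer $k\ge 1$ and every real $h$ with $0<h\le k$,
\[
d_{TV}\big((M,L),(N,L)\big)\le \Big(\frac{C}{h}\Big)^{k}
+\ssum{d\mid L\\ d\le y^{k+h}}2^{\omega(d)}
\big|\PR(d\mid N)-\PR(d\mid M)\big|,
\]
where $C$ is an absolute constant.
\end{thm}

No independence is assumed of $M$. Theorem \ref{thm:main} results from taking
$k$ slightly larger than $\alpha u$ and $h$ a small multiple of $u$.

The main point in the proof is Lemma \ref{lem:step}, which says that
Buchstab's identity survives as an inequality for total variation distances,
at the price of a factor $2$. After $j$ iterations this has cost $2^j$, which
is harmless beside a saving of $j!$. The rule for stopping the iteration, and
the way of bounding the stopped terms, are those of Brun's sieve \cite{Brun};
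see also \cite[Chapter 6]{FI}. A related device is the truncated
inclusion--exclusion bound for $d_{TV}$ used by Sehrawat
\cite[Lemma 8.1]{Seh}, which rests on the Bonferroni inequalities and has a
single cutoff on the number of primes. In Section \ref{sec:main}, the reduction
to large $y$ follows \cite{Ford}, and the closing use of the Cauchy--Schwarz
inequality is a standard step which occurs in both \cite{Ford} and \cite{Gor}.

\section{A total variation distance inequality}

Let $M$ and $N$ be random positive integers, and put
\[
r_d=\PR(d\mid N)-\PR(d\mid M).
\]
For coprime positive integers $d$ and $K$, define
\begin{equation}\label{Delta}
\Delta(d,K)=\sum_{m\mid K}
\Big|\PR\big(d\mid N,\ (N,K)=m\big)-\PR\big(d\mid M,\ (M,K)=m\big)\Big|.
\end{equation}
Thus $\Delta(1,K)=2d_{TV}\big((M,K),(N,K)\big)$ and $\Delta(d,1)=|r_d|$.
We also have the trivial bound
\begin{equation}\label{trivial}
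\Delta(d,K)\le \PR(d\mid N)+\PR(d\mid M)\le |r_d|+2\PR(d\mid M).
\end{equation}

\begin{lem}\label{lem:step}
If $(d,K)=1$ and $q^v\,\|\,K$ with $v\ge 1$, then
\[
\Delta(d,K)\le \Delta(d,K/q)+2\Delta(dq^v,K/q^v).
\]
\end{lem}

\begin{proof}
Let $c(m)$ be the difference of probabilities in \eqref{Delta}. For any $n$,
the number $(n,K/q)$ equals $(n,K)/q$ if $q^v\mid n$, and equals $(n,K)$
otherwise. Hence $\Delta(d,K/q)$ is obtained from the sum \eqref{Delta} by
replacing
\[
|c(\ell q^{v-1})|+|c(\ell q^v)|\qquad\text{with}\qquad
|c(\ell q^{v-1})+c(\ell q^v)|
\]
for each divisor $\ell$ of $K/q^v$. This lowers the sum by at most
$2\sum_\ell |c(\ell q^v)|$. Since $q\nmid d$, the conditions $d\mid n$,
$(n,K)=\ell q^v$ are equivalent to $dq^v\mid n$, $(n,K/q^v)=\ell$. Therefore
$\sum_\ell|c(\ell q^v)|=\Delta(dq^v,K/q^v)$.
\end{proof}

\section{Sieving by small prime powers: the proof of Theorem \ref{thm:sieve}}

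Each divisor $d$ of $L$ has a unique factorization into pairwise coprime prime
powers,
\begin{equation}\label{factor}
d=Q_1\cdots Q_j,\qquad y\ge Q_1>\cdots>Q_j,\qquad j=\omega(d).
\end{equation}
Put $\cQ_1=\{Q:Q\le y\}$, and $\cQ_d=\{Q:Q<Q_j,\ (Q,d)=1\}$ for $d>1$. We call
the numbers $dQ$ with $Q\in\cQ_d$ the \emph{children} of $d$. They divide $L$,
and every divisor $d>1$ of $L$ has exactly one parent, namely $d/Q_j$. With the
convention $\lcm\emptyset=1$, write
\[
\Delta_d=\Delta(d,\lcm\cQ_d).
\]
The distance to be bounded in Theorem \ref{thm:sieve} is $\frac12\Delta_1$.

\begin{lem}\label{lem:Buchstab}
For every $d\mid L$,
\[
\Delta_d\le |r_d|+2\sum_{Q\in\cQ_d}\Delta_{dQ}.
\]
\end{lem}

\begin{proof}
Delete the elements of $\cQ_d$ one at a time, in decreasing order. At a given
stage, let $K$ be the least common multiple of the remaining elements and let
$Q=q^v$ be the largest of them. Then $q^v\,\|\,K$ and $K/Q=\lcm\cQ_{dQ}$.
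Deleting $Q$ changes $K$ to $K/q$, because $q^{v-1}$ remains when $v\ge 2$.
By Lemma \ref{lem:step}, this lowers $\Delta(d,K)$ by at most $2\Delta_{dQ}$.
The process starts at $\Delta_d$ and ends at $\Delta(d,1)=|r_d|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Mertens' theorem gives $\sum_{Q\le t}1/\phi(Q)=\log\log t+O(1)$ for $t\ge 2$.
Since $\log\log w<0$ for $1<w<2$, there is an absolute constant $C_0>0$ with
\begin{equation}\label{Mertens}
\sum_{w<Q\le y}\frac{1}{\phi(Q)}\le \log\frac{\log y}{\log w}+C_0
\qquad (1<w\le y).
\end{equation}
Take $C=4e(1+C_0)$. We may suppose that $h>C$, as the theorem is trivial
otherwise. Set
\[
y_j=y\quad (1\le j<k),\qquad\qquad y_j=y^{\exp(-j/h)}\quad (j\ge k).
\]
Let $\cD$ be the set of $d\mid L$ whose factorization \eqref{factor} has
$Q_i\le y_i$ for every $i$. It contains $1$, and it contains the parent of each
of its other elements. Let $\cB$ be the set of those children of elements of
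$\cD$ which are not in $\cD$.

Multiply the inequality in Lemma \ref{lem:Buchstab} by $2^{\omega(d)}$ and sum
over $d\in\cD$. This gives
\[
\sum_{d\in\cD}2^{\omega(d)}\Delta_d\le \sum_{d\in\cD}2^{\omega(d)}|r_d|
+\sum_{d\in\cD\setminus\{1\}}2^{\omega(d)}\Delta_d
+\sum_{d\in\cB}2^{\omega(d)}\Delta_d.
\]
Cancel the terms common to both sides and apply \eqref{trivial} to the last
sum, to obtain
\begin{equation}\label{key}
\Delta_1\le \sum_{d\in\cD\cup\cB}2^{\omega(d)}|r_d|
+2\sum_{d\in\cB}\frac{2^{\omega(d)}}{\phi(d)}.
\end{equation}

Since $\sum_{j\ge 1}e^{-j/h}\le h$, every element of $\cD$ is at most
$\prod_{j\ge 1}y_j\le y^{k-1+h}$. Hence every $d$ in the first sum in
\eqref{key} satisfies $d\le y^{k+h}$.

If $d=Q_1\cdots Q_j\in\cB$, then $Q_j>y_j$. It follows that $j\ge k$ and that
$Q_1,\ldots,Q_j$ all lie in $(y_j,y]$. By \eqref{Mertens} and the inequalities
$j!\ge (j/e)^j$ and $j\ge k\ge h>C$,
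\begin{align*}
\sum_{d\in\cB}\frac{2^{\omega(d)}}{\phi(d)}
&\le \sum_{j\ge k}\frac{2^j}{j!}
\bigg(\sum_{y_j<Q\le y}\frac{1}{\phi(Q)}\bigg)^{j}
\le \sum_{j\ge k}\bigg(\frac{2e}{j}\Big(\frac{j}{h}+C_0\Big)\bigg)^{j}\\
&\le \sum_{j\ge k}\Big(\frac{C}{2h}\Big)^{j}\le \Big(\frac{C}{h}\Big)^{k}.
\end{align*}
Inserting this in \eqref{key} and dividing by $2$ proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\eps=(\gamma-\alpha)/3$, and let $\delta$ correspond to $\eps$ in
Hypothesis $Z(\gamma)$. We regard $\gamma$ as fixed, and allow implied constants
to depend on $a$, $A$ and $\alpha$. As $d_{TV}\le 1$, we may suppose that $x$ is
large and that $u\ge\max(1/\alpha,1/\delta)$. Discarding coordinates cannot
increase $d_{TV}$, so the distance in the theorem is nondecreasing in $y$. At
$y=\exp(\sqrt{\log x})$ the asserted bound is already $O((\log x)^{-A})$. It
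therefore suffices to treat the range
\begin{equation}\label{range}
\exp\big(\sqrt{\log x}\,\big)\le y\le x^\delta.
\end{equation}

Let $L$ be as in Theorem \ref{thm:sieve}, and take
\[
M=\prod_{q\le y}q^{W_q},\qquad N=p+a.
\]
By \eqref{Wq}, $\PR(d\mid M)$ equals $1/\phi(d)$ if $P^+(d)\le y$ and $(d,a)=1$,
and is zero otherwise. Also, $N$ is uniformly distributed on a set of
$\gg x/\log x$ integers in $[1,2x]$, of which at most $2x/d$ are multiples of
$d$. Hence
\begin{equation}\label{crude}
\PR(d\mid M)+\PR(d\mid N)\ll\frac{\log x}{\phi(d)}\qquad (d\ge 1).
\end{equation}

The vector of exponents of the primes $q\le y$ in $(M,L)$ is $\bW_y$, unless
$M$ is divisible by some $q^v>y$ with $v\ge 2$. The same is true with $N$ and
$\bU_{x,y}$ in place of $M$ and $\bW_y$. By \eqref{crude} and \eqref{range},
each of these exceptional events has probability
\[
\ll (\log x)\ssum{q^v>y\\ v\ge 2}\frac{1}{q^v}
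\le \frac{\log x}{y^{1/3}}\sum_q\sum_{v\ge 2}\frac{1}{q^{2v/3}}
\ll \frac{1}{(\log x)^A}.
\]
Consequently,
\begin{equation}\label{reduce}
d_{TV}(\bW_y,\bU_{x,y})\le d_{TV}\big((M,L),(N,L)\big)+O\big((\log x)^{-A}\big).
\end{equation}

We apply Theorem \ref{thm:sieve} with
\[
k=\lfloor(\alpha+\eps)u\rfloor,\qquad h=\eps u.
\]
Here $k\ge h>0$ because $\alpha u\ge 1$, and
$y^{k+h}\le x^{\alpha+2\eps}=x^{\gamma-\eps}$. Since
$(C/h)^k=e^{-(\alpha+\eps)u\log u+O(u)}$, we find that
\begin{equation}\label{apply}
d_{TV}\big((M,L),(N,L)\big)\ll e^{-\alpha u\log u}
+\ssum{d\mid L\\ d\le x^{\gamma-\eps}}2^{\omega(d)}|r_d|.
\end{equation}

It remains to bound the last sum. As $p>|a|$, both $M$ and $N$ are coprime to
$a$, so $r_d=0$ when $(d,a)>1$. The other divisors $d$ of $L$ satisfy
$P^+(d)\le x^\delta$ and
\[
r_d=\frac{\pi(x;d,-a)-\pi(x)/\phi(d)+O(1)}{\pi(x)-\pi(|a|+1)}.
\]
Recalling that $\gamma\le 1$, we deduce from $Z(\gamma)$ with $B=2A+6$ that
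\[
\ssum{d\mid L\\ d\le x^{\gamma-\eps}}|r_d|
\ll\frac{\log x}{x}\bigg(\frac{x}{(\log x)^{2A+6}}+x^{1-\eps}\bigg)
\ll\frac{1}{(\log x)^{2A+5}}.
\]
On the other hand, \eqref{crude} and Mertens' theorem give
\[
\sum_{d\mid L}4^{\omega(d)}|r_d|
\ll(\log x)\prod_{Q\le y}\Big(1+\frac{4}{\phi(Q)}\Big)\ll(\log x)^5.
\]
By the Cauchy--Schwarz inequality, the sum in \eqref{apply} is
$O((\log x)^{-A})$. Together with \eqref{reduce}, this proves
Theorem \ref{thm:main}. \qed

\end{document}
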